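\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
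\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Generic categories without noetherian hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generic category of every finitely generated $\GL$-domain, over an infinite field of any characteristic, is locally of finite length, and we classify its simple objects in terms of those of degree zero. The algebra need not be reduced or noetherian. We also sharpen Ganapathy's axiomatic description of generic categories: we remove the noetherian axiom and two others, strengthen the conclusion, and prove a converse. The sharpened theorem applies to all polynomial and truncated polynomial algebras on a finite length polynomial representation.
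\end{abstract}
\maketitle

\section{Introduction}

The generic category of a category of modules is its quotient by the torsion objects. In representation stability this quotient tends to be small: its finitely generated objects have finite length, and its simple objects can be listed. Sam--Snowden \cite{SS} proved this for FI-modules in characteristic zero, Nagpal \cite{Nag} for VI-modules in non-describing characteristic, and Snowden \cite{Sn2} for polynomial $\GL$-algebras in characteristic zero. Ganapathy \cite[Theorem~2.6]{Gan} recently derived such conclusions from eleven axioms (A1)--(A11) suited to positive characteristic, and verified them for VI-modules and for the truncations $\Sym(\bV)/\mathfrak m^{[q]}$ of the polynomial ring.

Axiom (A11) says that the category is locally noetherian. This is a real obstacle, because finitely generated $\GL$-algebras in positive characteristic can fail to be noetherian \cite{Ga4,Ga5}. A footnote in \cite{Gan} raises the possibility that their generic categories are nonetheless noetherian, or even artinian. We show that the axiom is unnecessary, and that this possibility holds for every finitely generated $\GL$-domain.

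\subsection{Results}
The framework of \cite{Gan} concerns a Grothendieck category $\cA$ with distinguished objects $K_\lambda$, each assigned a degree $|\lambda|$. Our first result, stated in full as Theorem~\ref{thm:axioms}, is the following.

\begin{mainthm}\label{A}
The conclusions of \cite[Theorem~2.6 and Corollary~2.7]{Gan} hold without (A6) and (A8), and with (A11) weakened to local finite generation. Moreover, the indecomposable injectives of the degree $\le n$ subcategory $\cA_{\le n}$ are filtered by the $K_\lambda$ themselves, and all Ext groups between finite length objects of $\cA_{\le n}$ are finite-dimensional and agree with those in $\cA$. The axioms that remain are necessary as well as sufficient for the resulting structure theorem.
\end{mainthm}

In \cite{Gan} these injectives are only shown to be filtered by subobjects of $K$-filtered objects.

Recall that a $\GL$-algebra is a commutative algebra in polynomial representations of $\GL$. It is a \emph{$\GL$-domain} if it is nonzero and products of nonzero $\GL$-stable ideals are nonzero. This is much weaker than being a domain: every element of positive degree may be nilpotent. Our main result needs no axioms at all.

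\begin{mainthm}\label{B}
Let $A$ be a $\GL$-domain over an infinite field.
\begin{enumerate}
\item The category $\Mod_A^{\gen}$ is locally noetherian, and its tensor product is exact.
\item If $A$ is finitely generated, then every finitely generated $A$-module has finite length in $\Mod_A^{\gen}$.
\item If $A$ is finitely generated, then the simple objects of $\Mod_A^{\gen}$ are in bijection with pairs $(X,\lambda)$, where $X$ is a simple object of degree zero and $\lambda$ is a partition. The bijection sends $(X,\lambda)$ to the socle of $X\otimes L_\lambda$.
\end{enumerate}
\end{mainthm}

Degree is defined in Section~\ref{s:length}. Finite generation cannot be dropped from (b); see Remark~\ref{rmk:sharp}. The theorem covers the non-noetherian algebras of \cite{Ga4,Ga5}. We do not determine the simple objects of degree zero for general $A$, but we obtain a complete answer for the following algebras.

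\begin{mainthm}\label{C}
Let $E_1,\dots,E_s$ be finite length polynomial representations with no degree zero part. Let $A=\bigotimes_i A_i$, where $A_i$ is either $\Sym(E_i)$ or its quotient by the $q_i$-th powers of the elements of $E_i$, for a power $q_i$ of the characteristic. Then Theorem~\ref{A} applies to $\Mod_A^{\gen}$ with $K_\lambda=A\otimes L_\lambda$. In particular, the simple objects are indexed by partitions.
\end{mainthm}

\subsection{Relation to other work}
\subsubsection{Stable representation theory}
In characteristic zero, Theorem~\ref{C} is due to Snowden \cite{Sn2}, following the quadratic cases in \cite{NSS}. Snowden also has results for other integral algebras, and lists general $\GL$-domains as a topic for further work. To our knowledge, Theorem~\ref{B} is new in this generality even in characteristic zero. In positive characteristic, earlier work treats $\Sym(\bV)$ and its truncations, the exterior algebra, and the divided power algebra and its relatives \cite{Ga1,Ga2,Ga3,Gan}. Theorem~\ref{C} includes $\Sym(\Sym^2\bV)$ and $\Sym(\bigwedge^2\bV)$, whose generic categories model the representations of the infinite orthogonal and symplectic groups in characteristic zero. We do not make the comparison with groups here.

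\subsubsection{Shifts and identities}
Lowering the degree by fixing finitely many vectors is the method of Draisma \cite{Dra}, developed in \cite{BDES,BDS,Sn2}. There one inverts a nonzero function, which is impossible when the function is nilpotent. We pass instead to a minimal $\GL$-prime of the shift. When even this loses a coefficient, that coefficient satisfies a multilinear identity, and the identity gives a form of Cramer's rule. Snowden's nilpotence theorem \cite{Sn1} also extracts a bound from nilpotence after a shift. Our handling of identities borrows from Regev and Latyshev \cite{Reg,Lat}, and from Deligne's proof that Schur-finite objects have finite length \cite{Del}.

\subsubsection{Stratified categories}
The structure found in Theorem~\ref{A} is a version of the lower finite stratified categories of Brundan--Stroppel \cite{BS}, with the $K_\lambda$ as proper costandard objects.

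\subsection{Notation}
We fix a field $k$, assumed infinite from Section~\ref{s:flat} on. Unadorned tensor products are over $k$. The space $\bV$ has basis $e_1,e_2,\dots$, and $\bV_{\le m}$ and $\bV_{>m}$ are the spans of the $e_i$ with $i\le m$ and $i>m$. We identify polynomial representations of $\GL$ with strict polynomial functors \cite{FS}, and write $M(U)$ for the value of $M$ on $U$. The simple ones are the $L_\lambda$, and $\End(L_\lambda)=k$.

\section{Filtering by Serre subcategories}\label{s:axioms}

\subsection{Framework}
Let $\cA$ be a $k$-linear Grothendieck category in which every object is the sum of its finitely generated subobjects. Let $\cL=\bigsqcup_{n\ge0}\cL_n$ with each $\cL_n$ finite, and write $|\lambda|=n$ for $\lambda\in\cL_n$. Fix nonzero finitely generated objects $K_\lambda$ for $\lambda\in\cL$.

As in \cite{Gan}, an object is \emph{$K$-filtered} if it has a finite filtration with quotients among the $K_\lambda$. It is so \emph{of degree $n$} (resp.\ $\le n$) if only $\lambda$ with $|\lambda|=n$ (resp.\ $\le n$) are used. Let $\cF_n$ be the category of $K$-filtered objects of degree $n$. Let $\cS_n$ and $\cA_{\le n}$ be the Serre and the localizing subcategory generated by the $K_\lambda$ with $|\lambda|\le n$. We use the following properties.

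\begin{enumerate}[label=(B\arabic*)]
\item $\Ext^i(K_\lambda,K_\mu)$ is finite-dimensional for $i=0,1$.
\item If $|\lambda|<|\mu|$, then $\Ext^i(K_\lambda,K_\mu)=0$ for all $i\ge0$.
\item If $|\lambda|=|\mu|$ and $K_\lambda\to K_\mu$ is nonzero, then it is injective and $\lambda=\mu$.
\item Each $K_\lambda$ embeds in some $I_\lambda\in\cF_{|\lambda|}$ with $\Ext^1(K_\mu,I_\lambda)=0$ for $|\mu|=|\lambda|$.
\item Every finitely generated object embeds in a $K$-filtered object.
\end{enumerate}
These follow respectively from (A2); (A3); (A7) and (A9); (A4) and (A5); and (A10) of \cite{Gan}.

\begin{theorem}\label{thm:axioms}
Properties (B1)--(B5) hold if and only if (a)--(c) below hold.
\begin{enumerate}
\item Finitely generated objects have finite length, and the Hom spaces between them are finite-dimensional.
\item The socles $H_\lambda$ of the $K_\lambda$ are simple and pairwise non-isomorphic, they exhaust the simple objects, and $K_\lambda/H_\lambda\in\cA_{\le|\lambda|-1}$.
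\item For $n\ge|\lambda|$, let $J_{\lambda,n}$ be the injective envelope of $H_\lambda$ in $\cA_{\le n}$. Then there are inclusions $K_\lambda\subset J_{\lambda,|\lambda|}\subset J_{\lambda,|\lambda|+1}\subset\cdots$ whose successive quotients lie in $\cF_{|\lambda|},\cF_{|\lambda|+1},\dots$.
\end{enumerate}
In this case the following also hold, for finite length $M,N\in\cA_{\le n}$.
\begin{enumerate}[resume]
\item For all $i$, the map $\Ext^i_{\cA_{\le n}}(M,N)\to\Ext^i_{\cA}(M,N)$ is an isomorphism of finite-dimensional spaces.
\item There is an exact sequence $0\to M\to C^0\to\cdots\to C^n\to0$ with $C^i$ $K$-filtered of degree $\le n-i$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:axioms}}
Assume (B1)--(B5). By (B1) and (B3), the $K_\lambda$ of degree $n$ have division algebras of endomorphisms and no other maps between them. By Ringel's simplification theorem \cite[\S1.2]{Rin}, the category $\cF_n$ is therefore closed under kernels, cokernels and extensions, and these $K_\lambda$ are its simple objects. By (B4), the $I_\lambda$ are injective in $\cF_n$.

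By (B2), the factors of a $K$-filtered object $C$ can be sorted \cite[Lemma~2.3]{Gan}: there is a filtration $C^{\le0}\subset C^{\le1}\subset\cdots$ with $C^{\le n}/C^{\le n-1}\in\cF_n$.

We begin by building candidates for the injectives.

\begin{lemma}\label{lem:E}
There is a chain $K_\lambda=E_{\lambda,|\lambda|-1}\subset E_{\lambda,|\lambda|}\subset\cdots$ such that, for $n\ge|\lambda|$, we have $E_{\lambda,n}/E_{\lambda,n-1}\in\cF_n$ and $\Ext^1(K_\mu,E_{\lambda,n})=0$ for $|\mu|\le n$, and every map $K_\mu\to E_{\lambda,n}$ with $|\mu|=n$ lands in $E_{\lambda,n-1}$.
\end{lemma}

\begin{proof}
Put $E^0=E_{\lambda,n-1}$. As long as it is possible, choose a non-split extension $0\to E^i\to E^{i+1}\to K_\mu\to0$ with $|\mu|=n$. If $|\nu|=n$, any map $K_\nu\to E^{i+1}$ lands in $E^i$, since otherwise it would split the extension. Thus $\Hom(K_\nu,E^i)=\Hom(K_\nu,E^0)$, and $\Hom(K_\nu,E^i/E^0)$ embeds in the finite-dimensional space $\Ext^1(K_\nu,E^0)$.

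The socle of $E^i/E^0$ in $\cF_n$ therefore has length at most some $r$ independent of $i$, and so $E^i/E^0$ embeds in $(\bigoplus_{|\nu|=n}I_\nu)^{r}$. As $E^i/E^0$ has length $i$ in $\cF_n$, the process stops. Let $E_{\lambda,n}$ be its last term. The vanishing for $|\mu|<n$ follows from (B2) and induction on $n$.
\end{proof}

Put $E_n=\bigoplus_{|\lambda|\le n}E_{\lambda,n}$. A $K$-filtered object $C$ of degree $\le n$ embeds in a finite power of $E_n$: each map $C^i\to C^i/C^{i-1}\cong K_\mu\subset E_n$ extends to $C$, and the extensions are jointly injective.

\begin{lemma}\label{lem:H}
The object $K_\lambda$ has finite length and simple socle $H_\lambda$, and $K_\lambda/H_\lambda\in\cS_{|\lambda|-1}$. Moreover, for all $m$,
\begin{equation}\label{eq:orth}
\Ext^i(M,K_\mu)=0\qquad\text{for } M\in\cS_m,\ |\mu|>m,\ i\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If the first statement holds in degrees $\le m$, then so does \eqref{eq:orth}. Indeed, we may take $M=H_\nu$, and induct on $|\nu|$ using (B2) and the exact sequence
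\[\Ext^i(K_\nu,K_\mu)\to\Ext^i(H_\nu,K_\mu)\to\Ext^{i+1}(K_\nu/H_\nu,K_\mu).\]

Let $|\lambda|=n$, and assume the first statement in lower degrees. Let $H_\lambda$ be the common kernel of all maps $K_\lambda\to E_{n-1}$. By (B1), the quotient $K_\lambda/H_\lambda$ embeds in a finite power of $E_{n-1}$, so it lies in $\cS_{n-1}$. By \eqref{eq:orth} we have $K_\lambda\notin\cS_{n-1}$, so $H_\lambda\neq0$.

Given $0\ne N\subset K_\lambda$, we argue as in \cite[Lemma~2.10]{Gan}. Embed $K_\lambda/N$ in a $K$-filtered object $C$. The image lies in $C^{\le n}$ by (B2). The induced map $K_\lambda\to C^{\le n}/C^{\le n-1}$ is not injective, so it is zero. Hence $K_\lambda/N$ embeds in $C^{\le n-1}$, and so in a power of $E_{n-1}$. Thus $N\supset H_\lambda$.
\end{proof}

By (B5), finitely generated objects now have finite length, with factors among the $H_\lambda$. In particular $\cA$ is locally noetherian, and $\cS_n$ is the category of finite length objects of $\cA_{\le n}$. For $|\mu|\le|\lambda|$, equation \eqref{eq:orth} gives $\Hom(H_\mu,K_\lambda)=\Hom(K_\mu,K_\lambda)$. This space is finite-dimensional, and it vanishes unless $\mu=\lambda$. Parts (a) and (b) follow.

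\begin{lemma}
For $n\ge|\lambda|$ we have $E_{\lambda,n}=J_{\lambda,n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, if $C$ is $K$-filtered then $C^{\le m}$ is its largest subobject in $\cS_m$. An injection of $K$-filtered objects therefore induces injections on the graded pieces. These have cokernels in the categories $\cF_m$, so the cokernel of the injection is $K$-filtered.

Suppose $E_{\lambda,n}\subset M\in\cS_n$. Embed $M$ in a $K$-filtered object $C$, which we may replace by $C^{\le n}$. Then $C/E_{\lambda,n}$ is $K$-filtered of degree $\le n$, so $E_{\lambda,n}$ is a summand of $C$, and hence of $M$. By Baer's criterion, $E_{\lambda,n}$ is injective in $\cA_{\le n}$.

An embedding $H_\mu\to E_{\lambda,n}$ thus extends to $K_\mu$. By (B2) and Lemma~\ref{lem:E}, we have $|\mu|\ge|\lambda|$ and the extension lands in $E_{\lambda,|\mu|-1}$. If $|\mu|>|\lambda|$, this object lies in $\cS_{|\mu|-1}$ and cannot contain $H_\mu$. Otherwise it is $K_\lambda$. So the socle of $E_{\lambda,n}$ is $H_\lambda$.
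\end{proof}

This proves (c). The same argument shows that $I_\lambda$ is injective in $\cA_{\le|\lambda|}$. If it is indecomposable, as (A6) requires, it is therefore $J_{\lambda,|\lambda|}$.

For (d), the union $J_\lambda=\bigcup_nJ_{\lambda,n}$ is injective in $\cA$ by Baer's criterion. In a locally noetherian category, $\Ext^i(M,-)$ commutes with directed unions when $M$ is noetherian. So \eqref{eq:orth} gives $\Ext^i_\cA(M,J_\lambda/J_{\lambda,n})=0$ for all $i$, and hence $\Ext^i_\cA(M,J_{\lambda,n})=0$ for $i>0$. A resolution of $N$ by finite sums of the $J_{\lambda,n}$ now computes both sides of (d).

For (e), embed $M$ in a $K$-filtered object $C$ of degree $\le n$ and of least length. Suppose $C/M$ has a factor $H_\mu$ with $|\mu|=n$. Then there is a nonzero map $C\to J_{\mu,n}\in\cF_n$ killing $M$. It also kills $C^{\le n-1}$, so its kernel is $K$-filtered, contradicting minimality. Thus $C/M\in\cS_{n-1}$, and we induct.

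Conversely, assume (a)--(c). Injective envelopes give (B4) and (B5). For large $n$, the space $\Ext^1(K_\lambda,K_\mu)$ is a quotient of $\Hom(K_\lambda,J_{\mu,n}/K_\mu)$, which gives (B1). The image of a nonzero map $K_\lambda\to K_\mu$ contains $H_\mu$. With (b), this gives (B3) and the case $i=0$ of (B2). Finally, for $|\lambda|<|\mu|$ we have $\Ext^{i+1}(K_\lambda,K_\mu)=\Ext^i(K_\lambda,J_\mu/K_\mu)$, and $J_\mu/K_\mu$ is a union of objects filtered by $K_\nu$ with $|\nu|\ge|\mu|$. So (B2) follows by induction on $i$. \qed

\section{Generic flatness over GL-domains}\label{s:flat}

In this section $A$ is a $\GL$-domain, and we prove Theorem~\ref{B}(a). Modules and ideals are equivariant unless they are called \emph{ordinary}, and Tor is computed in ordinary modules. An element is \emph{torsion} if it is killed by a nonzero ideal. The word ``generically'' means ``in $\Mod_A^{\gen}$''.

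\subsection{Negligible modules}
Elements $f\in A(U)$ and $x\in M(U')$ are \emph{disjoint} when $U$ and $U'$ are independent subspaces of $\bV$. If they are disjoint and $fx=0$, then applying all linear maps $U\oplus U'\to\bV$ shows that the ideal $\langle f\rangle$ kills the submodule $\langle x\rangle$. So disjoint nonzero elements of $A$ have nonzero product, and $x$ is torsion if and only if it is killed by a nonzero element disjoint from it.

\begin{definition}
An ordinary $A$-module is \emph{negligible} if each of its elements is killed, for every $m$, by a nonzero element of $A(\bV_{>m})$. A module $M$ is \emph{generically flat} if $\Tor_1^A(M,Z)$ is negligible for every ordinary module $Z$. It is \emph{good} if it is generically noetherian and all its quotients are generically flat.
\end{definition}

An equivariant module is negligible if and only if it is torsion. Multiplying disjoint annihilators shows that negligible modules are closed under extensions, as well as subquotients and direct limits, and that $\Tor_i(Z,Z')$ is negligible whenever $Z$ is. It follows that the tensor product descends to $\Mod_A^{\gen}$.

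If $M$ is generically flat, then $\Tor_i(M,Z)$ is negligible for all $i>0$. So generic flatness depends only on the image in $\Mod_A^{\gen}$, and it passes to extensions, kernels of surjections and direct limits. Consequently the good objects form a Serre subcategory of $\Mod_A^{\gen}$.

\subsection{Extensions of GL-domains}
Put $\Sh_nM=M(k^n\oplus\bV)$, with $\GL$ acting on $\bV$. An \emph{elementary extension} of $A$ is a $\GL$-domain $B=(\Sh_nA)/\fq$, where $\fq$ is a minimal $\GL$-prime of $\Sh_nA$. We then put $M_B=\Sh_nM/\fq\Sh_nM$. An \emph{extension} is a finite tower of elementary extensions.

We use a standard consequence of Zorn's lemma. Suppose we have a set of nonzero finitely generated ideals in a $\GL$-algebra, such that the product of any two members contains a member. Then some minimal $\GL$-prime contains no member. Indeed, an ideal maximal among those containing no member is $\GL$-prime.

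\begin{lemma}\label{lem:min}
Let $\fq$ be a minimal $\GL$-prime of $\Sh_nA$. Let $\fb\subset\fq$ be a finitely generated ideal, let $s\notin\fq$, and let $m\ge0$. There is $h\in A(k^n\oplus\bV_{>m})$ with $h\fb=0$ and $hs\ne0$.
\end{lemma}

\begin{proof}
Consider the ideals $\langle t\rangle\fb^i$ with $t\notin\fq$ and $i\ge0$. If none were zero, a $\GL$-prime containing none of them would be strictly smaller than $\fq$. So take $\langle t\rangle\fb^i=0$ with $i$ minimal, and put $\fh=\langle t\rangle\fb^{i-1}$. Since $\langle t\rangle\langle s\rangle\not\subset\fq$, minimality gives $\fh\langle s\rangle\ne0$. Hence $h_0s\ne0$ for some $h_0\in\fh$. Let $h$ be a $\GL$-translate of $h_0$ in $A(k^n\oplus\bV_{>m'})$, with $m'$ large. A linear map fixing $s$ takes $h$ to $h_0$, so $hs\ne0$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $B$ be an elementary extension of $A$.
\begin{enumerate}
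\item The map $A\to B$ is injective. An element of $M$ is torsion if and only if its image in $M_B$ is torsion.
\item The functor $M\mapsto M_B$ descends to generic categories. There it preserves short exact sequences whose last term is generically flat.
\item If $M_B$ is good, then $M$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose $x\in M(\bV_{\le m})$ becomes torsion. Then $sx\in\fb\Sh_nM$ for some $s\in A(k^n\oplus\bV_{>m})$ outside $\fq$ and some finitely generated $\fb\subset\fq$. With $h$ as in Lemma~\ref{lem:min}, the element $hs$ is nonzero, is disjoint from $x$, and kills $x$. So $x$ is torsion. Taking $M=A$ shows that $A\to B$ is injective, and the converse follows from this.

(b) Identify $k^n\oplus\bV$ with $\bV$. If $M$ is generically flat, for instance torsion, then $\Tor_1^{\Sh_nA}(\Sh_nM,B)$ is negligible. By (a) it is torsion over $B$.

(c) Applying (a) to quotients of $M$ shows that a generically strict chain of submodules of $M$ has generically strict image in $M_B$. Since quotients of $M$ give quotients of $M_B$, it remains to show that $M$ is generically flat if $M_B$ is.

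By d\'evissage it suffices to treat $\Tor_1(M,A/I)=\ker(I\otimes_AM\to M)$ for an ordinary ideal $I=(a_1,\dots,a_r)$. Let $z=\sum a_i\otimes x_i$ lie in this kernel. Take any $m$ so large that all $a_i$ and $x_i$ are defined over $\bV_{\le m}$. The image of $z$ in $IB\otimes_BM_B$ is killed by some $s\in A(k^n\oplus\bV_{>m})$ outside $\fq$. By the equational criterion for the vanishing of a tensor, there are $b_{ij}\in\Sh_nA$ and $y_j\in\Sh_nM$ with
\[sx_i-\sum_jb_{ij}y_j\in\fq\Sh_nM,\qquad \sum_ia_ib_{ij}\in\fq .\]
These finitely many conditions hold with $\fq$ replaced by a finitely generated $\fb\subset\fq$. Multiplying by $h$ from Lemma~\ref{lem:min} gives
\[hsx_i=\sum_j(hb_{ij})y_j,\qquad\sum_ia_i(hb_{ij})=0 .\]
So $hs$ kills $z$ over $\Sh_nA$. An isomorphism $k^n\oplus\bV\cong\bV$ that fixes $\bV_{\le m}$ and takes $k^n\oplus\bV_{>m}$ to $\bV_{>m}$ turns $hs$ into the required annihilator.
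\end{proof}

\subsection{Small modules}
A \emph{pairing} is a map of modules $\beta\colon Y\otimes_AY^\dagger\to A$. An \emph{identity of degree $n$} for $\beta$ is a nonzero element $\sum c_\sigma\sigma\in k[\fS_n]$ such that
\[\sum_\sigma c_\sigma\prod_{i=1}^n\beta(y_{\sigma(i)},w_i)=0\qquad\text{for all }y_i\in Y,\ w_i\in Y^\dagger .\]
The identities of degree $n$, together with $0$, form a two-sided ideal. The next lemma is our substitute for Cramer's rule.

\begin{lemma}\label{lem:cramer}
If $\beta$ has an identity, there are $0\ne u\in A$ and finitely many $y_l\in Y$, $w_l\in Y^\dagger$ such that
\[u\,\beta(y,w)=\sum_l\beta(y,w_l)\,\beta(y_l,w)\qquad\text{for all }y,w .\]
\end{lemma}

\begin{proof}
We may assume $\beta\neq0$. Take an identity of least degree $n$, translated so that $c_1\ne0$. Its terms with $\sigma(n)=n$ form a nonzero element of $k[\fS_{n-1}]$, which is not an identity. Choose the first $n-1$ pairs of arguments so that this element takes a value $u\ne0$, and let the last pair be $(y,w)$. The terms with $\sigma(n)=n$ sum to $u\beta(y,w)$. In every other term, $y$ and $w$ occur in different factors.
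\end{proof}

Applying $\GL$, we may replace $u$ by any of its translates. In particular, we may take it disjoint from any given elements.

\begin{definition}
A module $Y$ is \emph{small} if it has a pairing that admits an identity and whose left kernel is the torsion submodule of $Y$.
\end{definition}

For example, $A^r$ is small, by the vanishing of determinants of size $r+1$. Note that torsion elements always lie in the left kernel.

\begin{lemma}\label{lem:small}
Let $Y$ be small, with an identity of degree $n$.
\begin{enumerate}
\item $Y$ is generically flat, and $Y^\dagger$ may be taken finitely generated.
\item Subquotients of $Y$ are small.
\item For any extension $B$, the module $Y_B$ is small, with the same identity.
\item $Y$ has length less than $n$ in $\Mod_A^{\gen}$.
\item If $Y'$ is small, so is $Y\otimes_AY'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Y'$ are torsion-free. Lemma~\ref{lem:cramer} then reads
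\begin{equation}\label{eq:cramer}
uy=\sum_l\beta(y,w_l)\,y_l\qquad(y\in Y).
\end{equation}

(a) Multiplication by any translate of $u$ factors through an ordinary free module, so it kills $\Tor_1(Y,-)$. An element orthogonal to the submodule generated by the $w_l$ is killed by all translates of $u$, so it is zero.

(b) Submodules are clear. For $N\subset Y$, let $N^\perp\subset Y^\dagger$ be its orthogonal, and pair $Y/N$ with $N^\perp$. Apply Lemma~\ref{lem:cramer} to the restriction of $\beta$ to $N\otimes_AY^\dagger$, obtaining new elements $u$, $y_l\in N$ and $w_l$. Then $uw-\sum\beta(y_l,w)w_l\in N^\perp$ for every $w$. If $y$ is orthogonal to $N^\perp$, it follows that $uy-\sum\beta(y,w_l)y_l$ is orthogonal to every $w$. So $uy\in N$ for all translates of $u$, and $y$ is torsion in $Y/N$.

(c) Let $B$ be elementary. The identity and \eqref{eq:cramer} persist in $Y_B$, and $u$ remains nonzero in $B$. So the left kernel is torsion.

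(d) Suppose $Y_0\subset\dots\subset Y_n\subset Y$ is generically strict. By the proof of (b), there are $y_i\in Y_i$ and $w_i\in Y_{i-1}^\perp$ with $\beta(y_i,w_i)\ne0$. Translate the pairs $(y_i,w_i)$ to be mutually disjoint. In an identity with $c_1\ne0$, only the term $\sigma=1$ then survives, and it is nonzero. This is a contradiction.

(e) Use the product pairing. Combining \eqref{eq:cramer} for $Y$ and $Y'$, with $u$ and $u'$ disjoint, shows that its left kernel is killed by $\langle uu'\rangle\ne0$. To find an identity we follow Regev and Latyshev.

Let $R_m$ be the quotient of $k[\fS_m]$ by the identities of degree $m$ for $\beta$. If a permutation has a decreasing subsequence of length $n$, apply the identity of degree $n$ to the corresponding $n$ factors. This writes the permutation, in $R_m$, as a combination of lexicographically smaller ones. A permutation with no such subsequence is a union of fewer than $n$ increasing subsequences, so $\dim R_m\le n^{2m}$. Similarly $\dim R'_m\le n'^{2m}$ for $Y'$. For large $m$, the diagonal map $k[\fS_m]\to R_m\otimes R'_m$ therefore has a nonzero kernel, whose nonzero elements are identities for the product pairing.
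\end{proof}

\subsection{Proof of Theorem~\ref{B}(a)}
\begin{theorem}\label{thm:good}
Let $A$ be a $\GL$-domain, $Y$ a small module, and $W$ a finite length polynomial representation. Then $Y\otimes W$ is good.
\end{theorem}

Taking $Y=A$ shows that every finitely generated module is good. Passing to direct limits, every module is generically flat. This gives Theorem~\ref{B}(a).

\begin{proof}
We induct on the degree $d$ of $W$, for all $A$ and $Y$ at once. The case $d=0$ is Lemma~\ref{lem:small}(a),(b),(d). So let $d\ge1$. We may assume that $W=L$ is simple.

\emph{Step 1: reductions.}
We have $\Sh_nL=L\oplus L'$ with $L'$ of degree $<d$. For an elementary extension $B$ this gives
\[(Y\otimes L)_B=(Y_B\otimes L)\oplus(Y_B\otimes L'),\]
and the second summand is good by induction. Given $N\subset Y\otimes L$, let $N'$ be the image of $N_B$ in the first summand. Proposition~\ref{prop:descent}(c) shows that
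\begin{equation}\label{eq:reduce}
(Y_B\otimes L)/N'\ \text{good}\quad\Longrightarrow\quad(Y\otimes L)/N\ \text{good}.
\end{equation}

Call $Y$ \emph{absolutely simple} if $Y_B$ is generically simple for every extension $B$. By Lemma~\ref{lem:small}(c),(d), some extension $B$ maximizes the generic length of $Y_B$. On small modules, extension is generically exact and preserves being non-torsion. So the generic composition factors of this $Y_B$ are absolutely simple. By \eqref{eq:reduce} with $N=0$, we may therefore assume that $Y$ is absolutely simple and torsion-free.

The module $Y\otimes L$ is generically flat. It thus suffices to prove that $(Y\otimes L)/N$ is good for every nonzero submodule $N$.

\emph{Step 2: a multilinear relation.}
By Steinberg's tensor product theorem, every simple polynomial representation is a quotient of a product $T_1\otimes\dots\otimes T_j$, where $T_i$ is $\bV$ or a Frobenius twist of it. If $T_i$ has degree $q_i$, it is spanned by elements $v^{(q_i)}$, which are additive in $v\in\bV$ and homogeneous of degree $q_i$. So there is a nonzero equivariant map
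\[x\colon T_1\otimes\dots\otimes T_j\to N .\]
We induct on $j$, again for all $A$, $Y$ and $N$ at once.

For $S\subset\{1,\dots,j\}$ put $T_S=\bigotimes_{i\in S}T_i$. The $T_i$ are additive functors, so the adjunction between direct sum and diagonal gives
\begin{equation}\label{eq:decomp}
\Hom_\GL(T_1\otimes\dots\otimes T_j,\,Y\otimes L)=\bigoplus_S\Hom_\GL(T_{S^c},Y)\otimes\Hom_\GL(T_S,L).
\end{equation}
Write $x=\sum_S\sum_ry_{S,r}\otimes\varphi_{S,r}$, where the $\varphi_{S,r}$ form a basis of $\Hom_\GL(T_S,L)$. Only sets with $\sum_{i\in S}q_i=d$ occur, so none of them contains another.

Put $P_i=A\otimes T_i$, and extend all these maps $A$-linearly. Choose a pairing $\beta$ exhibiting $Y$ as small, with $Y^\dagger$ finitely generated. For each $i$, let $P_i^\dagger$ be the direct sum of the modules $T_{S^c\setminus\{i\}}\otimes Y^\dagger$ over all $(S,r)$ with $i\notin S$. Define a pairing $\beta_i$ between $P_i$ and $P_i^\dagger$, on the summand indexed by $(S,r)$, by
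\[\beta_i(t,\,t'\otimes w)=\beta(y_{S,r}(t\otimes t'),\,w).\]
Let $v$ be the new basis vector in $\Sh_1$. Let $\fg_i\subset\Sh_1A$ be the ideal generated by the elements $\beta_i(v^{(q_i)},w)$ with $w\in P_i^\dagger(\bV)$. It is finitely generated.

\emph{Step 3: some $\fg_i$ is not nilpotent.}
Choose a minimal $\GL$-prime $\fq$ of $\Sh_1A$ not containing $\fg_i$, and let $B=(\Sh_1A)/\fq$. Substitute $v^{(q_i)}$ for the $i$-th argument of $x$, and project to $Y_B\otimes L$. The terms with $i\in S$ land in $Y_B\otimes L'$ and disappear. We obtain a map from a product of $j-1$ factors to $N'$, namely
\[\sum_{S\not\ni i}\sum_ry_{S,r}(v^{(q_i)}\otimes-)\otimes\varphi_{S,r}.\]
Since $\fg_i\not\subset\fq$, one of its coefficients takes a non-torsion value in $Y_B$. By \eqref{eq:decomp}, the map remains nonzero when $Y_B$ is replaced by its torsion-free quotient. We conclude by induction on $j$ and \eqref{eq:reduce}.

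\emph{Step 4: every $\fg_i$ is nilpotent.}
Say $\fg_i^m=0$, and write $q=q_i$. Then $\prod_{l=1}^m\beta_i(v^{(q)},w_l)=0$ for all $w_l\in P_i^\dagger$. Specialize $v$ to $\sum_l\tau_lv_l$ with $v_l\in\bV$ and $\tau_l\in k$, and extract the coefficient of $(\tau_1\cdots\tau_m)^q$. This gives
\[\sum_{\sigma\in\fS_m}\prod_{l=1}^m\beta_i\bigl(v_{\sigma(l)}^{(q)},w_l\bigr)=0 .\]
So $\beta_i$ has an identity. Let $P_i^\circ$ be its left kernel. Then $X_i=P_i/P_i^\circ$ is small. Moreover, if $i\notin S$, then $y_{S,r}$ vanishes whenever its $i$-th argument lies in $P_i^\circ$.

Fix a set $S$ whose term in $x$ is nonzero. Evaluate $x$ on arguments that lie in $P_i^\circ$ for $i\in S$ and are arbitrary for $i\notin S$. Every other set that occurs omits an element of $S$, so only the term of $S$ survives. Let $Z$ be the image of $(y_{S,r})_r\colon A\otimes T_{S^c}\to\bigoplus_rY$, a nonzero small module. We have shown that the map
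\[\mu\colon Z\otimes T_S\to Y\otimes L,\qquad(y_r)_r\otimes t\mapsto\sum_ry_r\otimes\varphi_{S,r}(t),\]
sends the image of $Z\otimes_A\bigotimes_{i\in S}P_i^\circ$ into $N$. Here and below the $P_i$ and $P_i^\circ$ are tensored over $A$.

The map $\mu$ is generically surjective. Indeed, fix $0\ne z\in Z$. Then $\mu(z\otimes T_S)$ is nonzero and stable under the action of $\GL$ on the factor $L$ alone. It therefore contains $y\otimes L$ for some $y\neq0$. So the image of $\mu$ contains $\langle y\rangle\otimes L$, and $Y$ is generically simple.

Hence $(Y\otimes L)/N$ is generically a quotient of the cokernel of
\[Z\otimes_A\bigotimes_{i\in S}P_i^\circ\longrightarrow Z\otimes_A\bigotimes_{i\in S}P_i .\]
Replace the $P_i$ by the $P_i^\circ$ one at a time. Since the $X_i$ are generically flat, this filters the cokernel by generic subquotients of the modules $(Z\otimes_AX_i)\otimes T_{S\setminus\{i\}}$ with $i\in S$. Now $Z\otimes_AX_i$ is small and $T_{S\setminus\{i\}}$ has degree $<d$. These modules are good by induction on $d$.
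\end{proof}

\section{Finite length and simple objects}\label{s:length}

In this section $A$ is a finitely generated $\GL$-domain. We deduce the descending chain condition from the ascending one by a duality argument.

\subsection{The degree of a module}
For a finite-dimensional space $U$, put $M^U=M(\bV\oplus U)$. This is an $A$-module, graded by the degree in $U$. The algebra $A^U$ has degree zero part $A$, and each of its graded pieces is a finitely generated $A$-module. Let $A^U_+$ be its positive part, and define
\[\Phi_e(M)(U)=\bigl(M^U/A^U_+M^U\bigr)_e .\]
This is a polynomial functor of degree $e$ in $U$ with values in $A$-modules, and $\Phi_0(M)=M$. Identifying $\bV\oplus U$ with $\bV$, Theorem~\ref{B}(a) shows that $\Tor_1^{A^U}(M^U,A)$ is torsion. So $\Phi_e$ is an exact functor on $\Mod_A^{\gen}$.

Put $I_e(U)=\Sym^e(U\otimes(k^e)^*)$. As for any polynomial functor of degree $e$, the linear maps $U\to k^e$ give a natural injection
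\begin{equation}\label{eq:coaction}
\Phi_e(M)(U)\hookrightarrow I_e(U)\otimes\Phi_e(M)(k^e).
\end{equation}

The \emph{degree} of a finitely generated object $M$ of $\Mod_A^{\gen}$ is the largest $e$ for which $\Phi_e(M)$ is generically nonzero, and $\deg0=-1$. It is at most the degree of generation of $M$.

\begin{lemma}\label{lem:top}
Suppose $\deg Q\le e$. Let $G(U)$ be the quotient of $Q^U$ by the $A^U$-submodule $Q'$ generated in degrees $<e$. Then the natural map
\[\alpha\colon A^U\otimes_A\Phi_e(Q)(U)\to G(U)\]
is generically an isomorphism.
\end{lemma}

\begin{proof}
We use graded Nakayama in $\Mod_A^{\gen}$. The cokernel of $\alpha$ is torsion modulo $A^U_+$, so it is torsion. The map $Q'/A_+^UQ'\to Q^U/A_+^UQ^U$ is injective, so $\Tor_1^{A^U}(G(U),A)$ is a quotient of $\Tor_1^{A^U}(Q^U,A)$ and is torsion. Hence $\Tor_1^{A^U}(\im\alpha,A)$ is torsion too. This group surjects onto $\ker\alpha/A^U_+\ker\alpha$, so $\ker\alpha$ is torsion.
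\end{proof}

\subsection{Proof of Theorem~\ref{B}(b)}
Fix $e\ge0$. By a \emph{family} we mean a polynomial functor $U\mapsto F(U)$ with values in $A$-modules, together with a natural action of $A(U)$ on $F(U)$ by $A$-module maps. Any functorial $A^U$-module is a family, through $A(U)\subset A^U$.

Let $P$ be a finite direct sum of modules $A\otimes\Gamma^\nu$, where $\Gamma^\nu$ is the product of divided powers that represents the $\nu$-weight space. Every finitely generated module is a quotient of such a $P$. For a family $F$, let $[P,F]$ be the $A$-module of natural $A(U)$-linear maps $P(U)\to F(U)$. It is a finite direct sum of weight spaces of $F$. So it is exact in $F$, and $[P,F\otimes_AX]=[P,F]\otimes_AX$.

Take $F(U)=A^U\otimes I_e(U)$ and put $D(P)=[P,F]$. Since $A$ is finitely generated, $D(P)$ is a finitely generated $A$-module. For a submodule $R\subset P$, let $R^\perp\subset D(P)$ consist of the maps that kill $R$. A nonzero element of $A(U')$ kills no nonzero element of $F(U)\subset F(U\oplus U')$, so $R^\perp$ depends only on the image of $R$ in $\Mod_A^{\gen}$.

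\begin{proposition}\label{prop:dual}
Let $R'\subset R\subset P$ with $\deg(P/R')\le e$. If $R^\perp$ and $R'^\perp$ are generically equal, then $\deg(R/R')<e$.
\end{proposition}

\begin{proof}
By Theorem~\ref{B}(a), we may assume that $R'$ and $R$ are finitely generated. Put $Q=P/R'$ and $X=\Phi_e(Q)(k^e)$. Lemma~\ref{lem:top} and \eqref{eq:coaction} give maps of families
\[G(U)\xleftarrow{\ \alpha\ }A^U\otimes_A\Phi_e(Q)(U)\longrightarrow F(U)\otimes_AX .\]
The first is generically an isomorphism. The second is generically injective, because the tensor product is exact.

The maps $P(U)\to Q(U)\subset Q^U\to G(U)$ define an invariant element of $[P,G]$. This yields a morphism $\theta\colon A\to D(P)\otimes_AX$ in $\Mod_A^{\gen}$. Let $R_1\subset P$ be the image of a map $P_1\to P$, with $P_1$ of the same form as $P$. Then $R_1^\perp=\ker(D(P)\to D(P_1))$. By exactness of the tensor product, $\theta$ factors through $R_1^\perp\otimes_AX$ if and only if its composite to $D(P_1)\otimes_AX$ vanishes. This in turn holds if and only if each $R_1(U)$ has torsion image in $G(U)$.

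The last condition is satisfied by $R_1=R'$. By hypothesis it is then satisfied by $R_1=R$. So, with $N=R/R'\subset Q$, each $N(U)$ has torsion image in $G(U)$.

Now let $y\in N^U$ have degree $e$ in $U$, say $y\in N(U_0\oplus U)$ with $U_0\subset\bV$ finite-dimensional. Let $U_0'$ be a second copy of $U_0$, put $U_1=U_0'\oplus U$, and let $y'\in N(U_1)$ be the corresponding copy of $y$. There is a nonzero $f\in A$ with
\[fy'\in A^{U_1}\cdot(Q^{U_1})_{<e}.\]
Since $y'$ is $\GL$-invariant, we may take $f$ disjoint from $U_0$. Apply the linear map $\bV\oplus U_0'\oplus U\to\bV\oplus U$ that is the identity on $\bV\oplus U$ and identifies $U_0'$ with $U_0$. It fixes $f$, sends $y'$ to $y$, and does not raise degrees. Hence $fy\in A^U\cdot(Q^U)_{<e}$.

Thus $\Phi_e(N)\to\Phi_e(Q)$ is generically zero. It is also generically injective, so $\deg N<e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
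Let $N_1\supset N_2\supset\cdots$ be submodules of a finitely generated module $M$. We claim that for every $e\ge-1$ there is $a$ such that $\deg(N_a/N_i)\le e$ for all $i\ge a$. This is clear for $e\ge\deg M$.

Suppose it holds for some $e\ge0$. By Theorem~\ref{B}(a) there is a generically surjective map $P\to N_a$. Let $R_i$ be the preimage of $N_i$ for $i\ge a$. The $R_i^\perp$ form an ascending chain in the finitely generated module $D(P)$, so they are generically constant from some index $b$ on. Proposition~\ref{prop:dual} gives $\deg(N_b/N_i)\le e-1$ for $i\ge b$, which proves the claim.

The case $e=-1$ says that the chain generically stabilizes. So $M$ is generically artinian as well as noetherian.
\end{proof}

\begin{remark}\label{rmk:sharp}
For $A=\Sym(\bV^{\oplus\infty})$, the first $m$ copies of $\bV$ define a map $A\otimes\bV\to A^m$. It has a nonzero $m\times m$ minor, so it is generically surjective. Thus $A\otimes\bV$ is generically noetherian but has infinite length.
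\end{remark}

\subsection{Proof of Theorem~\ref{B}(c)}
Regard $\Phi_e(M)(\bV)$ as an $A$-module with the diagonal action of $\GL$. The diagonal $\bV\to\bV\oplus\bV$ induces a natural map of $A$-modules
\[\delta\colon M\to M(\bV\oplus\bV)\to\Phi_e(M)(\bV).\]

Let $X$ be simple of degree zero, represented by a torsion-free module, and let $e=|\lambda|$. Generically, $\Phi_e(X\otimes L_\lambda)$ is the functor $U\mapsto X\otimes L_\lambda(U)$, which is simple, and the higher $\Phi_i$ vanish. Under this identification $\delta$ is the identity of $X\otimes L_\lambda$. By naturality of $\delta$, every nonzero subobject $N$ has $\Phi_e(N)\ne0$, and hence $\Phi_e(N)=\Phi_e(X\otimes L_\lambda)$. So the socle $H$ of $X\otimes L_\lambda$ is simple. It has degree $e$, and $\Phi_e(H)$ determines both $X$ and $\lambda$.

Conversely, let $M$ be simple of degree $e$. Choose $y\in M(U_0\oplus U)$, of degree $e$ in $U$, whose class in $\Phi_e(M)(U)$ is not torsion. Identify $U_0\oplus U$ with a subspace of $\bV$, and project the second copy of $\bV$ onto $U$, killing $U_0$. This sends $\delta(y)$ to the class of $y$. So $\delta$ is generically nonzero, and hence generically injective.

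The module $\Phi_e(M)(k^e)$ has finite length by Theorem~\ref{B}(b). It has degree zero, because $\Phi_i(\Phi_e(M)(U))(U')$ is a summand of $\Phi_{i+e}(M)(U'\oplus U)$. It also carries a commuting action of the Schur algebra $S(e,e)$, which is finite-dimensional and split. So $\Phi_e(M)$ has a finite filtration with quotients $U\mapsto X\otimes L_\lambda(U)$, where $X$ is simple of degree zero and $|\lambda|=e$. The simple object $M$ therefore embeds in some $X\otimes L_\lambda$. \qed

\section{Polynomial and truncated polynomial algebras}\label{s:trunc}

Let $A$ be as in Theorem~\ref{C}. Splitting each $E_i(U\oplus U')$ into $E_i(U)$, $E_i(U')$ and the mixed terms gives a natural decomposition of algebras
\begin{equation}\label{eq:split}
A(U\oplus U')=A(U)\otimes A(U')\otimes A^{\mathrm{mix}}(U,U'),
\end{equation}
where $A^{\mathrm{mix}}$ is augmented over $k$. In particular, $A$ is a finitely generated $\GL$-domain with $A_0=k$.

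\subsection{Saturation and embedding}
\begin{lemma}\label{lem:sat}
For polynomial representations $W'$ and $W$, and all $i\ge0$, we have
\[\Ext^i_{\Mod_A^{\gen}}(A\otimes W',A\otimes W)=\Ext^i_{\GL}(W',A\otimes W),\]
where the right side is computed in polynomial representations.
\end{lemma}

\begin{proof}
Put $P=A\otimes W$. Let $M$ be killed by a nonzero ideal, and choose a nonzero $f\in A(k^n)$ in that ideal. View $\Sh_n$ as an exact endofunctor of $\Mod_A$. The maps $x\mapsto fx$ define a natural transformation $\iota\colon\mathrm{id}\to\Sh_n$. We have $\iota_M=0$, while $\iota_P$ is a split injection by \eqref{eq:split}. For $\xi\in\Ext^i_A(M,P)$, naturality gives $(\iota_P)_*\xi=\iota_M^*\Sh_n(\xi)=0$. Hence $\Ext_A^i(M,P)=0$ for all $i\ge0$.

It follows by induction that every term of the minimal injective resolution of $P$ is torsion-free. Torsion-free injectives remain injective in the Serre quotient, and maps into them are unchanged. So the left side equals $\Ext^i_A(A\otimes W',P)$. This is the right side, since $A\otimes-$ is an exact left adjoint of the exact forgetful functor.
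\end{proof}

\begin{proposition}\label{prop:embed}
Every finitely generated torsion-free module $M$ embeds in a module with a finite filtration whose quotients have the form $A\otimes L_\lambda$.
\end{proposition}

\begin{proof}
For each $n$ and each nonzero $f\in A(k^n)$, take infinitely many indices $a$, each with its own copy $U_a$ of $k^n$ and copy $f_a\in A(U_a)$ of $f$. For a finite set $s$ of indices put $U_s=\bigoplus_{a\in s}U_a$. Define an $A$-module $P$ by
\[P(U)=\varinjlim_sM(U_s\oplus U),\]
where adding an index $a$ multiplies by $f_a$. The map $M\to P$ is injective because $M$ is torsion-free.

Let $U\subset\bV$ be finite-dimensional. By \eqref{eq:split}, $A$ is free over $A(U)$, so
\[\Tor_1^{A(U)}(M,k)=\Tor_1^A(M,A\otimes_{A(U)}k).\]
This is negligible by Theorem~\ref{B}(a). Every class in $\Tor_1^{A(U)}(M(U_s\oplus U),k)$ is therefore killed by a nonzero element in new variables, and so it dies in the limit. Hence $\Tor_1^A(P,k)=0$, and $P$ is free as an ordinary graded module. Writing $P^{\le d}$ for the submodule generated in degrees $\le d$, we obtain $P^{\le d}/P^{\le d-1}\cong A\otimes W_d$ with $W_d=(P/A_+P)_d$.

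We show by induction on $d$ that every finitely generated $N\subset P^{\le d}$ lies in a submodule of $P^{\le d}$ of the required form. After enlarging $N$, its image in $A\otimes W_d$ is $A\otimes W$ for some $W$ of finite length. This module is finitely presented, so $N\cap P^{\le d-1}$ is finitely generated. By induction, $N\cap P^{\le d-1}$ lies in a suitable $P'\subset P^{\le d-1}$. Then $N+P'$ is an extension of $A\otimes W$ by $P'$.
\end{proof}

\subsection{Verifying Properties (B1)--(B5)}
Let $\cL_n$ be the set of partitions of $n$, and let $K_\lambda$ be the image of $A\otimes L_\lambda$ in $\Mod_A^{\gen}$.

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{B}(a), the generic category is locally finitely generated and the $K_\lambda$ are finitely generated. By Lemma~\ref{lem:sat}, we have
\[\Ext^i(K_\lambda,K_\mu)=\Ext^i_\GL\bigl(L_\lambda,\,A_{|\lambda|-|\mu|}\otimes L_\mu\bigr).\]
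\begin{enumerate}[label=(B\arabic*)]
\item holds because the right side is an Ext group between finite-dimensional modules over a Schur algebra.
\item holds because $A$ vanishes in negative degrees.
\item holds because $\Hom(K_\lambda,K_\mu)=\Hom_\GL(L_\lambda,L_\mu)$ when $|\lambda|=|\mu|$.
\item holds by Lemma~\ref{lem:sat}, with $I_\lambda=A\otimes\Theta_\lambda$ for the injective envelope $\Theta_\lambda$ of $L_\lambda$.
\item is Proposition~\ref{prop:embed}. \qedhere
\end{enumerate}
\end{proof}

\end{document}
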